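\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Gen}{\mathfrak{G}}
\newcommand{\Rel}{\mathfrak{R}}
\newcommand{\Alp}{\mathfrak{P}}
\newcommand{\Up}{\mathbf{U}}
\newcommand{\Vp}{\mathbf{V}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\Leaf}{\mathord{\mid}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ev}[1]{\overline{#1}}

\title{Diagonal duality of operads: criteria and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giraudo attached a pair of graded graphs to every homogeneous and finitely generated
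nonsymmetric operad. He proved that this pair is $\phi$-diagonal dual for free operads, and
asked for a necessary and sufficient condition on a presentation for this to hold. We prove
that no effective condition exists: the property is undecidable, already for binary
generators and relations of degree at most three. We also give exact conditions in large
classes. One test per relation decides whether the formula for free operads persists in a
quotient, and whether the pair is $r$-dual in the sense of Fomin. We characterize diagonal
duality for quadratic operads, except when all generators share one arity greater than two.
For binary quadratic operads, it holds exactly when the two sides of each relation have the
same leftmost operation. This settles the examples conjectured by Giraudo.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The commutation relation
\[
    \Vp^\star \Up - \Up \Vp^\star = r I
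\]
between the operators of two graded graphs is the source of many enumerative identities and
Robinson--Schensted correspondences. It appears with $\Up = \Vp$ in Stanley's differential
posets~\cite{Sta88}, and in general in Fomin's theory of $r$-dual graphs~\cite{Fom94}. One of
Fomin's examples lives on binary trees: $\Up$ replaces a leaf by a node, and $\Vp^\star$
erases the last leaf.

Giraudo~\cite{Gir20} turned this example into a construction on operads. Every homogeneous
and finitely generated nonsymmetric operad has a prefix graph $\Up$ and a twisted prefix
graph $\Vp$. The pair is $\phi$-diagonal dual if $\Vp^\star \Up - \Up \Vp^\star$ is a
diagonal map $\phi$. The main theorem of~\cite{Gir20} says that this holds for free operads,
with an explicit $\phi$. Some quotients are treated there by separate computations, and the
diassociative operad shows that duality can fail. Giraudo conjectures duality for four more
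classical operads, and asks for a necessary and sufficient condition, preferably on the
presentation. We know of no later work on this question.

We answer it as follows. Theorem~\ref{thm:stable} extends Giraudo's formula from free operads
to exactly those quotients where it is true, for all arities and all degrees of relations.
They are recognized by one test per relation, and so are the $r$-dual operads
(Corollary~\ref{cor:fomin}). Theorem~\ref{thm:quadratic} characterizes diagonal duality, with
$\phi$ arbitrary, for quadratic operads whose generators are all binary or have at least two
different arities. This class contains all the quotients worked out in~\cite{Gir20}. For
binary generators the condition can be read off the relations, and it decides the conjectured
examples. One of them, the dipterous operad, is dual in its right version but not in its left
version. Finally, Theorem~\ref{thm:undecidable} shows that no effective criterion covers all
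presentations. For binary generators the threshold is sharp: the problem is decidable for
relations of degree two and undecidable for relations of degree at most three.

Erasing the last leaf amounts to substituting a right unit for the last variable. Our binary
criterion is therefore akin to the compatibility of unit actions with relations, studied for
other purposes in~\cite{Lod04,EG05}. Other undecidable problems on operads, concerning their
Hilbert series, are found in~\cite{Pio17}. Our proof is a direct reduction from the Post
correspondence problem~\cite{Pos46}.

The text has four sections. Section~\ref{sec:preliminaries} recalls the construction
of~\cite{Gir20}. Section~\ref{sec:stable} extends its main theorem,
Section~\ref{sec:quadratic} deals with quadratic operads, and Section~\ref{sec:undecidable}
contains the proof of undecidability.

\subsubsection*{General notations and conventions}
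Linear combinations have coefficients in a field $\K$ of characteristic zero. We write
$[i,j] := \{i, \dots, j\}$ and $[n] := [1,n]$. Operads are nonsymmetric and, unless otherwise
stated, are operads of sets.

\section{Trees, operads, and their graded graphs} \label{sec:preliminaries}
This section fixes the vocabulary. Apart from the notion of window, the material comes
from~\cite{Gir20}.

\subsection{Syntax trees and presentations}
We describe operads as quotients of sets of trees.

\subsubsection{Trees}
Let $\Gen$ be a finite alphabet of $g \geq 1$ letters, each letter $a$ having an arity
$|a| \geq 2$. A \emph{tree} is the leaf $\Leaf$, or an expression $a(t_1, \dots, t_{|a|})$
where $a \in \Gen$ and the $t_i$ are trees. We identify $a$ with
$a(\Leaf, \dots, \Leaf)$. The word \emph{node} always means internal node. The \emph{degree}
$\deg t$ is the number of nodes of $t$, and the \emph{arity} $|t|$ is its number of leaves.
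Leaves are numbered from left to right. The tree $t \circ_i s$ is obtained by grafting $s$
onto the leaf $i$ of $t$, and $t \circ [s_1, \dots, s_{|t|}]$ by grafting each $s_i$ onto the
leaf $i$.

\subsubsection{Presentations}
A \emph{presentation} is a pair $(\Gen, \Rel)$ where $\Rel$ is a set of \emph{relations}
$(\ell, \ell')$. Here $\ell$ and $\ell'$ are trees of the same arity and of the same degree,
this degree being at least $2$. The presentation is \emph{binary} if all letters have arity
$2$, and \emph{quadratic} if all relations have degree $2$. A \emph{move} exchanges
\begin{equation} \label{equ:move}
    t = s \circ_p (\ell \circ [s_1, \dots, s_n])
    \qquad \text{and} \qquad
    t' = s \circ_p (\ell' \circ [s_1, \dots, s_n]),
\end{equation}
where $(\ell, \ell') \in \Rel$. The nodes coming from $\ell$ or $\ell'$ form its
\emph{pattern}. Moves generate a congruence $\equiv$, and the quotient is an operad $\Op$
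with unit $\Unit$. We write $\Ev{t}$ for the class of $t$, extend this notation linearly, and
call $t$ an \emph{expression} of $\Ev{t}$. Apart from the trivial operad, these quotients are
exactly the homogeneous and finitely generated operads of~\cite{Gir20}. Each class is finite,
so $\equiv$ is decidable when $\Rel$ is finite.

\subsection{The two graphs of an operad}
Both graphs are graded by the degree. The first comes from grafting and the second from
contraction.

\subsubsection{Windows and contractions}
A node or leaf is \emph{non-first} if the path to it from the root never enters a first
child. Let $N(t) \subseteq [|t|]$ be the set of non-first leaves of $t$.

Let $u$ be a node whose children, except possibly the first, are all leaves. The numbers of
its second to last children form an interval $W$, the \emph{window} of $u$. The
\emph{contraction} $\con_u(t)$ is obtained by replacing the subtree at $u$ by its first
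subtree. This erases the leaves in $W$. Each leaf $i \notin W$ receives a new number $i_W$,
and
\begin{equation} \label{equ:commute}
    \con_u(t \circ_i a) = \con_u(t) \circ_{i_W} a.
\end{equation}
A non-first node which has a window is \emph{quasi-maximal}. We set
$\partial t := \sum_u \con_u(t)$, where $u$ ranges over the quasi-maximal nodes of $t$.

\subsubsection{Diagonal duality}
For $x \in \Op$, let $D(x)$ be the set of all $\Ev{\con_u(t)}$, where $t$ is an expression of
$x$ and $u$ is a quasi-maximal node of $t$. The prefix graph and the twisted prefix graph
of~\cite[Section~4.1]{Gir20} are given by the linear maps
\begin{equation}
    \Up(x) := \sum_{a \in \Gen} \sum_{i \in [|x|]} x \circ_i a,
    \qquad
    \Vp^\star(x) := \sum_{y \in D(x)} y.
\end{equation}
Thus $\Up$ counts multiplicities and $\Vp^\star$ does not. We also write $\Up$ for the same
map on trees, so that $\Ev{\Up t} = \Up \Ev{t}$. Put
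\begin{equation}
    \Gamma := \Vp^\star \Up - \Up \Vp^\star.
\end{equation}
The operad $\Op$ is \emph{diagonal dual} if $\Gamma(x)$ is a multiple of $x$ for every
$x \in \Op$. It is \emph{$r$-dual} if $\Gamma = rI$.

\subsubsection{Free operads}
Here is the main theorem of~\cite{Gir20}, for alphabets without unary letters. We include a
short proof.

\begin{Theorem}[{\cite[Theorem~2.3.1]{Gir20}}] \label{thm:free}
For any tree $t$, one has $(\partial \Up - \Up \partial)\, t = g \, \# N(t) \; t$.
\end{Theorem}
\begin{proof}
The quasi-maximal nodes of $t \circ_i a$ are those of $t$ whose window avoids $i$, together
with the new node when $i \in N(t)$. By~\eqref{equ:commute}, the former contribute
$\Up \partial t$ to $\partial \Up t$. Each of the latter contributes $t$.
\end{proof}

\section{Stable presentations} \label{sec:stable}
We determine the quotients in which Theorem~\ref{thm:free} remains true, and deduce which
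operads are $r$-dual.

\subsection{Passing to a quotient}
A presentation is \emph{stable} if every relation $(\ell, \ell')$ satisfies
\begin{equation}
    N(\ell) = N(\ell')
    \qquad \text{and} \qquad
    \Ev{\partial \ell} = \Ev{\partial \ell'}.
\end{equation}
The first condition lets us recover a window from the corresponding contraction.

\begin{Lemma} \label{lem:window}
Let $t$ and $t'$ be trees with $N(t) = N(t')$, and let $u$ and $u'$ be quasi-maximal nodes of
$t$ and $t'$. If $N(\con_u(t)) = N(\con_{u'}(t'))$, then $u$ and $u'$ have the same window.
\end{Lemma}
\begin{proof}
The arity of a tree $s$ is $\max N(s)$. So the windows have the same size, say
$[j+1, j+k]$ and $[j'+1, j'+k]$. Suppose that $j < j'$. The leaf $j$ of $t$ is the last leaf
of the first subtree of $u$. Hence $j \notin N(t)$ and $j \in N(\con_u(t))$. The leaves of
the first subtree of $u'$ form an interval which ends at $j'$ and is disjoint from $N(t')$.
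Since $j+1 \in N(t')$ and $j + 1 \leq j'$, this interval starts after $j+1$. Thus the leaf
$j$ of $t'$ lies to the left of the subtree at $u'$, and $j \notin N(\con_{u'}(t'))$. This is
a contradiction.
\end{proof}

\begin{Theorem} \label{thm:stable}
For any presentation $(\Gen, \Rel)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma(\Ev{t}) = g \, \# N(t) \; \Ev{t}$ for every tree $t$.
\item[(ii)] $\Vp^\star(\Ev{t}) = \Ev{\partial t}$ for every tree $t$.
\item[(iii)] The presentation is stable.
\end{enumerate}
In particular, every operad with a stable presentation is diagonal dual.
\end{Theorem}
\begin{proof}
A node is determined by its window. So Lemma~\ref{lem:window} with $t = t'$ shows that, if
$N$ is constant on classes, then $\Ev{\partial t}$ has no multiplicities.

Assume (iii), and consider a move~\eqref{equ:move}. The set $N(t)$ is determined by $N(s)$,
$p$, $N(\ell)$, and the $N(s_i)$. Hence $N$ is constant on classes. By
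Lemma~\ref{lem:window} and stability, there is a bijection between the quasi-maximal nodes of
$\ell$ and those of $\ell'$ which preserves windows and classes of contractions. The
quasi-maximal nodes of $t$ are:
\begin{itemize}
\item the quasi-maximal nodes of $s$ whose window avoids $p$;
\item if $p \in N(s)$, the quasi-maximal nodes of the $s_i$ with $i \in N(\ell)$;
\item if $p \in N(s)$, the quasi-maximal nodes $u$ of $\ell$ whose window $W$ satisfies
$s_i = \Leaf$ for all $i \in W$.
\end{itemize}
The first two families are the same for $t'$, and the corresponding contractions differ by a
move. In the third family, the contraction is
$s \circ_p (\con_u(\ell) \circ [(s_i)_{i \notin W}])$, and the bijection matches it with a
congruent contraction of $t'$. Therefore $\Ev{\partial t}$ depends only on $\Ev{t}$. As it
has no multiplicities, (ii) follows.

By Theorem~\ref{thm:free}, (ii) implies (i).

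Assume (i). Then $\# N$ is constant on classes. If all letters are binary, then
$N(t) = \{|t|\}$. Otherwise, take a letter $c$ with $|c| \geq 3$. The difference
$\# N(t \circ_i c) - \# N(t)$ is $|c| - 2$ if $i \in N(t)$, and $0$ if not. In both cases $N$
is constant on classes, so $\Ev{\partial t}$ has no multiplicities. Hence
$E(t) := \Vp^\star(\Ev{t}) - \Ev{\partial t}$ has nonnegative integer coefficients. By (i)
and Theorem~\ref{thm:free}, $E \Up = \Up E$. Since $E(\Leaf) = 0$, we get
$E(\Up^d \Leaf) = 0$ for all $d$. Every tree of degree $d$ has a positive coefficient in
$\Up^d \Leaf$, so $E = 0$. In particular $\Ev{\partial \ell} = \Ev{\partial \ell'}$ for every
relation, and (iii) holds.
\end{proof}

\subsection{Fomin duality}
When all letters are binary, a tree $t \ne \Leaf$ has a single quasi-maximal node, the parent
of its last leaf. So $\partial t$ is a tree. For $t$ as in~\eqref{equ:move},
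\begin{equation} \label{equ:erase}
    \partial t =
    \begin{cases}
        s \circ_p (\partial \ell \circ [s_1, \dots, s_{n-1}])
            & \text{if } p = |s| \text{ and } s_n = \Leaf, \\
        s \circ_p (\ell \circ [s_1, \dots, s_{n-1}, \partial s_n])
            & \text{if } p = |s| \text{ and } s_n \ne \Leaf, \\
        \partial s \circ_p (\ell \circ [s_1, \dots, s_n])
            & \text{if } p < |s|.
    \end{cases}
\end{equation}

\begin{Corollary} \label{cor:fomin}
The operad $\Op$ is $r$-dual for some $r$ if and only if its presentation is binary and
$\partial \ell \equiv \partial \ell'$ for every relation $(\ell, \ell')$. In this case
$r = g$.
\end{Corollary}
\begin{proof}
Suppose that $\Gamma = rI$. Since $\Gamma(\Unit) = g \Unit$, we have $r = g$. A letter $c$
belongs to $D(c \circ_i a)$ when $i \geq 2$, and also when $(i, a) = (1, c)$. Its coefficient
in $\Up \Vp^\star(c) = \Up(\Unit)$ is $1$. Hence $g \geq g(|c| - 1)$, so all letters are
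binary. For binary letters $N(t) = \{|t|\}$, and both implications now follow from
Theorem~\ref{thm:stable}.
\end{proof}

\section{Quadratic operads} \label{sec:quadratic}
We now allow $\Gamma$ to be any diagonal map. We first show that diagonal duality severely
restricts the relations of degree two, and then analyze the relations which remain.

\subsection{Relations of degree two}
In this subsection the presentation is arbitrary, and we identify trees with their classes
when no confusion can arise. For letters $a$ and $b$, put
\begin{equation}
    L(a,b) := b \circ_1 a, \qquad R(a,b) := a \circ_{|a|} b.
\end{equation}
A tree of degree $2$ has one quasi-maximal node. Its contraction is a letter, the
\emph{base} of the tree, and its window is called the window of the tree. Thus $L(a,b)$ has
base $a$ and window $[|a|+1, |a|+|b|-1]$. For $i \geq 2$, the tree $a \circ_i b$ has base $a$
and window $[i+1, i+|b|-1]$. An element $x$ is \emph{univalent} if $\# D(x) = 1$.

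\begin{Lemma} \label{lem:univalent}
Let $\Op$ be diagonal dual and let $D(x) = \{x'\}$. Let $W$ be the window of a quasi-maximal
node of an expression of $x$. For every letter $a$,
\[
    D(x \circ_i a) = \{x\} \quad (i \in W),
    \qquad
    x' \circ_{i_W} a \in D(x \circ_i a) \subseteq \{x, \; x' \circ_{i_W} a\}
    \quad (i \notin W).
\]
\end{Lemma}
\begin{proof}
If $i \in W$, the leaf $i$ is non-first, so $x \in D(x \circ_i a)$. If $i \notin W$, then
$x' \circ_{i_W} a \in D(x \circ_i a)$ by~\eqref{equ:commute}. Hence every summand of
\[
    \Gamma(x) = \sum_{a,\; i \in W} \Vp^\star(x \circ_i a)
    + \sum_{a,\; i \notin W} \big( \Vp^\star(x \circ_i a) - x' \circ_{i_W} a \big)
\]
has nonnegative integer coefficients. Each summand is therefore a multiple of $x$.
\end{proof}

\begin{Proposition} \label{prop:degree_two}
If $\Op$ is diagonal dual, then congruent trees of degree $2$ have the same base. They also
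have the same window, unless all letters have one common arity greater than $2$.
\end{Proposition}
\begin{proof}
Letters are univalent, so Lemma~\ref{lem:univalent} gives $D(a \circ_i b) = \{a\}$ for
$i \geq 2$, and $D(L(a,b)) \subseteq \{a, b\}$. Consequently, an element of degree $2$ which
is not univalent is a class $\{L(a,b), L(b,a)\}$ with $a \ne b$.

Let $x$ be univalent of degree $2$ with base $a$, and let $W$, $W'$ be the windows of two of
its expressions. Applying Lemma~\ref{lem:univalent} to both gives
\begin{equation} \label{equ:shift}
    x = a \circ_m c \quad \text{for every letter } c,
    \qquad \text{whenever } m \in W \text{ and } m < \min W'.
\end{equation}
The two windows have the same size. If they differ, such an $m$ exists up to exchanging them,
and $3 \leq m \leq |a|$. Comparing arities in~\eqref{equ:shift}, all letters then have the
same arity, which is at least $3$.

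It remains to rule out $L(a,b) \equiv L(b,a)$ with $a \ne b$. Assume that this holds, with
$|a| \leq |b|$. Grafting a letter $v$ onto the last leaf gives
\begin{equation} \label{equ:exchange}
    R(b,v) \circ_1 a \equiv R(a,v) \circ_1 b.
\end{equation}
Recall that $D(L(b,b)) = D(R(b,b)) = \{b\}$.

\emph{Step 1: $L(b,b)$ has no expression $b \circ_i v$ with $i \geq 2$.}
Suppose that it has one. Then $|v| = |b|$, and by~\eqref{equ:shift} with $m = |b|$ we may
assume that $i = |b|$. Let $z := L(b,b) \circ_1 a$. By~\eqref{equ:exchange},
$z = R(a,v) \circ_1 b$, so Lemma~\ref{lem:univalent} gives
$D(z) \subseteq \{R(a,v), L(b,a)\}$. On the other hand,
\[
    z = b \circ_1 b \circ_1 a = b \circ_1 a \circ_1 b = a \circ_1 b \circ_1 b,
\]
so $L(b,b) \in D(z)$. This is impossible, because $a$ belongs to $D(R(a,v))$ and to
$D(L(b,a))$.

\emph{Step 2: the element $x := b \circ_1 R(b,b)$ is univalent.}
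We have $R(b,b) \in D(x)$. Since $x = L(b,b) \circ_{|b|} b$, Lemma~\ref{lem:univalent} gives
$D(x) \subseteq \{L(b,b), R(b,b)\}$. These two elements are distinct by Step~1. Suppose that
some expression $t$ of $x$ has a quasi-maximal node, with label $f$, whose contraction $s$ is
congruent to $L(b,b)$. By Step~1, the root is the only non-first node of $s$. So either
$t = s \circ_i f$ with $i$ in the window of $s$, or $t = f \circ_1 s$. In the first case
Lemma~\ref{lem:univalent} gives $D(x) = \{L(b,b)\}$, which is false. Hence
$x = f \circ_1 b \circ_1 b = L(b,f) \circ_1 b$.

If $L(b,f)$ were not univalent, then $x = b \circ_1 f \circ_1 b$ and $L(b,f) \in D(x)$. But
all elements of $D(x)$ are univalent. So $L(b,f)$ is univalent, and
Lemma~\ref{lem:univalent} gives $D(x) \subseteq \{L(b,f), L(b,b)\}$. Thus
$L(b,f) \equiv R(b,b)$, and
\[
    x = R(b,b) \circ_1 b = L(b,b) \circ_{2|b|-1} b.
\]
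Again $D(x) = \{L(b,b)\}$, which is false. Therefore $D(x) = \{R(b,b)\}$.

\emph{Step 3: contradiction.}
By~\eqref{equ:exchange} and the inequality $|a| \leq |b|$,
\[
    x \circ_1 a = \big( L(a,b) \circ_{|a|} b \big) \circ_1 b
    = \big( L(b,a) \circ_{|a|} b \big) \circ_1 b = a \circ_1 y,
    \qquad y := L(b,b) \circ_{|a|+|b|-1} b.
\]
So $y \in D(x \circ_1 a)$. By Step~2 and Lemma~\ref{lem:univalent}, $y$ is $x$ or
$R(b,b) \circ_1 a$. Hence $D(y)$ contains $R(b,b)$ or $L(a,b)$. But $|a|+|b|-1$ lies in the
window of $L(b,b)$, so $D(y) = \{L(b,b)\}$. As $L(b,b)$ is congruent neither to $R(b,b)$ nor
to $L(a,b)$, this is a contradiction.
\end{proof}

\subsection{Rotational presentations}
A quadratic presentation is \emph{rotational} if the two sides of each relation have the same
base and the same window. Up to exchanging sides, its relations thus have the forms
\begin{equation}
    a \circ_i b \equiv a \circ_i b' \quad (i \geq 2),
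    \qquad L(a,b) \equiv L(a,b'),
    \qquad L(a,b) \equiv R(a,b'),
\end{equation}
with $|b| = |b'|$.

\subsubsection{Removable nodes}
To a tree $t$ we attach a word $w_1 \dots w_{|t|-1}$. We set $w_j := (k, m)$ if the lowest
common ancestor of the leaves $j$ and $j+1$ has arity $k$ and contains the leaf $j$ in its
$m$-th subtree. Grafting a tree inserts its word, so rotational moves preserve the word. The
leaf $j$ is \emph{closing} if $j = |t|$, or if $w_j = (k,m)$ with $m \geq 2$. Non-first
leaves are closing, and first children are not. A node is \emph{removable} if it has a window
whose last leaf is closing.

\begin{Lemma} \label{lem:removable}
Let the presentation be rotational. All expressions of $x \in \Op$ have the same set of
windows of removable nodes. For such a window $W$, the class $\partial_W x$ of the
contraction does not depend on the expression. The elements $\partial_W x$ are pairwise
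distinct.
\end{Lemma}
\begin{proof}
Consider a move from $t$ to $t'$. The node of the pattern carrying the base is not removable.
Indeed, in $a \circ_i b$ it has no window, and in $L(a,b)$ the last leaf below it is not
closing. A removable node outside the pattern is removable in $t'$ with the same window, and
the two contractions differ by a move. If the other node of the pattern is removable in $t$,
then its counterpart in $t'$ has the same window, and the two contractions are the same tree.
This proves the first two claims.

Let $W = [j+1, j+k]$, and let $W'$ be another such window, to the right of $W$. The word of
$\partial_W x$ is obtained by erasing $w_j \dots w_{j+k-1}$. Its $j$-th letter is $w_{j+k}$,
whose second coordinate is at least $2$. The $j$-th letter of the word of $\partial_{W'} x$
is $w_j = (k+1, 1)$. So the two elements differ.
\end{proof}

\subsubsection{Active leaves}
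A leaf of $x \in \Op$ is \emph{active} if it is non-first in some expression of $x$. Let
$A(x)$ be the set of active leaves. For a leaf $j \ne i$ of $x$, let $j^+$ be its number in
$x \circ_i a$. Clearly $j \in A(x)$ implies $j^+ \in A(x \circ_i a)$. We call $\Op$
\emph{hereditary} if the converse holds for all $x$, $a$, $i$, and $j \ne i$.

\begin{Theorem} \label{thm:quadratic}
An operad with a rotational presentation is diagonal dual if and only if it is hereditary,
and then
\begin{equation}
    \Gamma(x) = g \, \# A(x) \; x.
\end{equation}
Consequently, if a quadratic presentation is binary or has letters of two different arities,
its operad is diagonal dual if and only if the presentation is rotational and the operad is
hereditary.
\end{Theorem}
\begin{proof}
The second assertion follows from the first and Proposition~\ref{prop:degree_two}. So let the
presentation be rotational. The quasi-maximal nodes are the removable nodes whose last leaf
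is non-first. By Lemma~\ref{lem:removable},
\begin{equation} \label{equ:active_sum}
    \Vp^\star(x) = \sum_{\max W \in A(x)} \partial_W x,
\end{equation}
where $W$ ranges over windows of removable nodes. We claim that
\begin{equation} \label{equ:new_leaf}
    i + |a| - 1 \in A(x \circ_i a) \iff i \in A(x).
\end{equation}
The implication from right to left is clear. Conversely, suppose that $i + |a| - 1$ is
non-first in an expression $t$ of $x \circ_i a$. This leaf is then closing, so the grafted
node is removable. By Lemma~\ref{lem:removable}, $t$ has a node with the same window, and its
contraction is an expression of $x$. The leaf $i$ is non-first in this expression.

Fix an expression $t$ of $x$. The removable nodes of $t \circ_i a$ are those of $t$ whose
window avoids $i$, together with the new node when $i$ is closing.
From~\eqref{equ:commute}, \eqref{equ:active_sum}, and~\eqref{equ:new_leaf} we get
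\begin{equation} \label{equ:defect}
    \Gamma(x) = g \, \# A(x) \; x + \sum_{(W, i, a)} \partial_W x \circ_{i_W} a,
\end{equation}
where the sum is over the triples with $i \notin W$, $\max W \notin A(x)$, and
$(\max W)^+ \in A(x \circ_i a)$. If $\Op$ is hereditary, this sum is empty.

Otherwise, take $j \notin A(x)$ with $j^+ \in A(x \circ_i a)$, and put $y := x \circ_j a$.
The leaf $j$ of $x$ is closing, so the node grafted on it is removable. Let $W$ be its
window. By~\eqref{equ:new_leaf}, the leaf $\max W = j + |a| - 1$ is not active in $y$, but it
becomes active after grafting $a$ onto the leaf of $y$ which comes from $i$. Hence
$x \circ_i a$ appears in the sum~\eqref{equ:defect} for $y$. It remains to see that
$x \circ_i a \ne y$. If $i < j$, the leaf $j + |a| - 1$ is active in $x \circ_i a$ and not in
$y$. If $j < i$, the leaf $j$ is closing in $x \circ_i a$ and not in $y$. So $\Gamma$ is not
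diagonal.
\end{proof}

For binary letters, every tree of degree $2$ has window $\{3\}$, and $A(x) = \{|x|\}$ for all
$x$. Heredity is then automatic. Moreover, $L(a,b)$ and $R(a,b)$ read
$(x_1 \, a \, x_2) \, b \, x_3$ and $x_1 \, a \, (x_2 \, b \, x_3)$ in infix notation, so the
base is the leftmost operation. We obtain the following.

\begin{Corollary} \label{cor:binary}
For a binary quadratic presentation, the following are equivalent: $\Op$ is diagonal dual;
$\Op$ is $g$-dual; the two sides of each relation have the same leftmost operation.
\end{Corollary}

\subsection{Examples}
We apply these results to the operads considered in~\cite{Gir20}.

\subsubsection{The conjectured examples}
The $2$-associative operad~\cite{LR06} is generated by two associative products. The
duplicial operad~\cite{Lod08} is generated by two associative products $\prec$ and $\succ$
with $(x \succ y) \prec z = x \succ (y \prec z)$. By Corollary~\ref{cor:binary}, both are
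$2$-dual.

The dipterous operad has an associative product $*$ and a second operation, which satisfies
\[
    (x \prec y) \prec z = x \prec (y * z)
    \qquad \text{or} \qquad
    (x * y) \succ z = x \succ (y \succ z)
\]
in its right or left version, respectively. The right version is $2$-dual. The left version,
which is the one of~\cite{LR03}, is not diagonal dual. So the conjecture holds for the right
version only.

The operad of two compatible associative products~\cite{Dot09} is a linear operad, to which
the definition of $\Vp$ does not literally apply. Its relations are
$L(a,a) - R(a,a)$, $L(b,b) - R(b,b)$, and $L(a,b) + L(b,a) - R(a,b) - R(b,a)$. All three are
annihilated by $\partial$. By~\eqref{equ:erase}, $\partial$ preserves the ideal they
generate, so the identity $\partial \Up - \Up \partial = 2I$ passes to the quotient. Taking
$\Vp^\star := \partial$ gives a $2$-dual pair, with weights in $\K$, in every homogeneous
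basis.

\subsubsection{Higher arities}
Suppose that the presentation is rotational and that each $L(a,b)$ is congruent to some
$R(a,b')$. Replacing the former by the latter decreases the sum of the degrees of all first
subtrees. So every element has an expression in which all first children are leaves. There,
all closing leaves are non-first. Hence the active leaves are the closing ones, $\Op$ is
hereditary, and
\[
    \Gamma(x) = g \, (|x| - \deg x) \; x.
\]
The operad of Motzkin paths is a special case, which
recovers~\cite[Proposition~4.3.3]{Gir20}.

Heredity is not automatic. Take $a$, $b$ binary and $c$ ternary, with
$L(c,a) \equiv R(c,a)$ and $L(a,b) \equiv R(a,b)$. The leaf $2$ is not active in $L(c,b)$,
but it is active in $L(c,b) \circ_3 a \equiv c(\Leaf, \Leaf, a(\Leaf, b))$.

The restriction on arities in Theorem~\ref{thm:quadratic} is also needed. Take one ternary
letter and identify the three trees of degree $2$. This presentation is not rotational, but
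its operad has one element in each degree and is therefore diagonal dual.

\section{Undecidability} \label{sec:undecidable}
The aim of this section is the following result.

\subsection{Statement}
An instance of the Post correspondence problem is a finite list of pairs
$(p_{i,1}, p_{i,2})$ of nonempty words on $\{0,1\}$. A \emph{solution} is a nonempty sequence
$i_1, \dots, i_k$ such that $p_{i_1,1} \dots p_{i_k,1} = p_{i_1,2} \dots p_{i_k,2}$. No
algorithm decides whether an instance has a solution~\cite{Pos46}.

\begin{Theorem} \label{thm:undecidable}
From an instance of the Post correspondence problem, one can compute a finite binary
presentation, with relations of degree at most $3$, whose operad is diagonal dual if and only
if the instance has no solution. Hence diagonal duality is undecidable for such
presentations.
\end{Theorem}

Since $\Gamma$ is computable in each degree, it follows that the first degree where
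diagonality fails admits no computable bound in terms of the presentation.

\subsection{A rewriting system on words}
Fix an instance. Let $\Alp$ consist of the \emph{tape letters} $0$ and $1$, a \emph{marker}
$\sharp$, and \emph{heads} $h_i$ and $h_{i,\mu,j}$, where $\mu \in \{1,2\}$ and
$0 \leq j \leq |p_{i,\mu}|$. Let $F_\mu$ be the set of all $h_{i,\mu,0}$. Two words on $\Alp$
are \emph{equivalent} if they are connected by the rules
\begin{align}
    h_i \, \alpha &\leftrightarrow \alpha \, h_i,
        && \alpha \in \{0, 1\}, \label{rule:free} \\
    h_{i,\mu,j-1} \, \alpha &\leftrightarrow \alpha \, h_{i,\mu,j},
        && \alpha \text{ the $j$-th letter of } p_{i,\mu}, \label{rule:read} \\
    h_i \, f &\leftrightarrow h_{i,\mu,|p_{i,\mu}|} \, f,
        && f \in F_\mu \cup \{\sharp\}. \label{rule:switch}
\end{align}

\begin{Lemma} \label{lem:words}
The instance has a solution if and only if some word beginning with a letter of $F_1$ is
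equivalent to a word beginning with a letter of $F_2$.
\end{Lemma}
\begin{proof}
Let $i_1, \dots, i_k$ be a solution, with common product $p$. Start from
$h_{i_1} \dots h_{i_k} \, p \, \sharp$ and fix $\mu$. The last head reaches the marker
by~\eqref{rule:free}, changes by~\eqref{rule:switch}, and crosses $p_{i_k,\mu}$ leftwards
by~\eqref{rule:read}. It becomes $h_{i_k,\mu,0}$ and serves as a marker for the preceding
head. Continuing in this way, we reach
$h_{i_1,\mu,0} \, p_{i_1,\mu} \dots h_{i_k,\mu,0} \, p_{i_k,\mu} \, \sharp$. This works for
both values of $\mu$.

Conversely, consider a class containing two words as in the statement. The rules preserve the
subword $p$ of tape letters. Call the other letters \emph{tokens}. Tokens never cross, so we
can follow the $m$-th token throughout the class. It is always a marker, or always a head
with the same index $i$. The \emph{position} of a token is the number of tape letters to its
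left; a marker has constant position. A token is \emph{$\mu$-ready at $q$} if, in some word
of the class, it has position $q$ and belongs to $F_\mu \cup \{\sharp\}$. The first token is
a head, and it is both $1$-ready and $2$-ready at $0$.

Suppose that the $m$-th token is a head of index $i$, and that it is $\mu$-ready at $q_\mu$
for both values of $\mu$. Fix $\mu$, and follow a derivation from a word where the token is
$h_{i,\mu,0}$ at position $q_\mu$ to a word where it is $h_{i,3-\mu,0}$. Until it first
becomes $h_i$, it is changed only by~\eqref{rule:read}, and has position $q_\mu + j$ when it
is $h_{i,\mu,j}$. It can become $h_i$ only by~\eqref{rule:switch}, with $j = |p_{i,\mu}|$.
Hence $p_{i,\mu}$ occurs in $p$ just after the first $q_\mu$ letters. Moreover, the
$(m+1)$-th token exists and is $\mu$-ready at $q_\mu + |p_{i,\mu}|$.

There are finitely many tokens, so iterating leads to a marker, at some position $q$. If
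$i_1, \dots, i_k$ are the indices of the heads before it, then $p_{i_1,\mu} \dots p_{i_k,\mu}$
is the prefix of length $q$ of $p$, for both values of $\mu$.
\end{proof}

\subsection{The operad of an instance}
We embed the rewriting system into an operad, and add relations which make it detectable
by~$\Gamma$.

\subsubsection{Presentation}
Let $\Gen := \Alp \sqcup \{a, b, c, e\}$, all letters being binary. The quadratic relations
are
\begin{align}
    L(\alpha, h) &\equiv R(\alpha, h')
        && \text{for each rule } h \alpha \leftrightarrow \alpha h'
        \text{ in~\eqref{rule:free} or~\eqref{rule:read}}, \\
    L(f, h) &\equiv L(f, h')
        && \text{for each rule } h f \leftrightarrow h' f \text{ in~\eqref{rule:switch}}.
\end{align}
The cubic relations are
\begin{align}
    c \circ_2 L(a,b) &\equiv c \circ_2 L(b,a), \label{rel:swap} \\
    c \circ_2 L(f,a) &\equiv c \circ_2 L(f,e), && f \in F_1, \label{rel:one} \\
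    c \circ_2 L(f,e) &\equiv c \circ_2 L(f,b), && f \in F_2. \label{rel:two}
\end{align}
A move using~\eqref{rel:swap} is a \emph{swap}. All other relations satisfy
$\partial \ell = \partial \ell'$. Quadratic moves involve only nodes labelled in $\Alp$.
Cubic moves keep the shape of the tree and change only labels in $\{a, b, e\}$. A cubic
pattern has a \emph{top} node labelled $c$, a \emph{middle} node which is the second child of
the top, and a \emph{bottom} node which is the first child of the middle.

The \emph{track} $\tr(t)$ is the word on $\Alp$ defined by
\[
    \tr(\alpha(s, s')) := \alpha \, \tr(s'), \qquad \tr(h(s, s')) := h \, \tr(s),
\]
where $\alpha$ is a tape letter and $h$ is a head or the marker. The track is empty if $t$ is
a leaf or if its root is not labelled in $\Alp$. A quadratic move whose upper node lies on the
track applies the corresponding rule to it. All other moves leave it unchanged. So congruent
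trees have equivalent tracks. Conversely, each word $w$ is the track of a unique tree $T(w)$
having no other node, and equivalent words give congruent trees.

\subsubsection{Critical trees}
A tree is \emph{critical} if it has the form
\begin{equation} \label{equ:critical}
    t = s \circ_{|s|} c\big(s_0, \gamma(\beta(s_1, s_2), \Leaf)\big),
    \qquad \{\beta, \gamma\} = \{a, b\}.
\end{equation}
Given $s$, $s_0$, $s_1$, $s_2$, and a letter $\delta$, put
$\langle \delta \rangle := s \circ_{|s|} c(s_0, \delta(s_1, s_2))$. Then
$\partial t = \langle \beta \rangle$, and we set $\partial' t := \langle \gamma \rangle$. The
tree $t$ is \emph{degenerate} if $\langle a \rangle \equiv \langle b \rangle$. For a tree
which is not critical, we set $\partial' t := 0$.

\begin{Lemma} \label{lem:critical}
A tree congruent to a critical tree is critical. If $t$ is critical, then
$D(\Ev{t}) = \{\Ev{\partial t}, \Ev{\partial' t}\}$. If $t \ne \Leaf$ is not critical, then
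$D(\Ev{t}) = \{\Ev{\partial t}\}$.
\end{Lemma}
\begin{proof}
In~\eqref{equ:critical}, the displayed nodes $c$, $\gamma$, $\beta$ can belong to a pattern
only as its top, middle, and bottom, respectively. So the only move involving one of them is
the swap of $\beta$ and $\gamma$, which exchanges $\partial t$ and $\partial' t$. Every other
move acts inside $s$, $s_0$, $s_1$, or $s_2$. It preserves criticality and the classes of
$\langle a \rangle$ and $\langle b \rangle$. This proves the first two claims.

By~\eqref{equ:erase}, a move can change the class of $\partial t$ only if it is a swap with
$p = |s|$ and $s_n = \Leaf$ in the notation of~\eqref{equ:move}. In that case $t$ is critical.
This proves the last claim.
\end{proof}

\begin{Lemma} \label{lem:degenerate}
If the tree~\eqref{equ:critical} is degenerate, then the root of $s_1$ is labelled in $\Alp$
and the instance has a solution. Conversely, if the instance has a solution, there is a tree
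$s_1$ for which~\eqref{equ:critical} is degenerate whatever $s$, $s_0$, and $s_2$ are.
\end{Lemma}
\begin{proof}
Follow the displayed node $u$, initially labelled $a$, along a sequence of moves from
$\langle a \rangle$ to $\langle b \rangle$. No move changes the sets of leaves of the two
subtrees of $u$, so $u$ ends as the displayed node of $\langle b \rangle$. It stays the second
child of a node labelled $c$, so its label changes only when it is the middle of a cubic
pattern. Whether its first child is a node labelled in $\Alp$ never changes.

Suppose that the first child $u'$ of $u$ is not such a node. If $u'$ is a leaf, the label of
$u$ cannot change. Otherwise, the labels of $u$ and $u'$ change only through swaps exchanging
them. So the multiset of these two labels is invariant. It differs in $\langle a \rangle$ and
$\langle b \rangle$, which is a contradiction.

Hence the first child of $u$ is always labelled in $\Alp$, and $u$ takes part in no swap. The
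track of the first subtree of $u$ therefore stays in one equivalence class. To pass from $a$
to $b$, the label of $u$ must undergo both~\eqref{rel:one} and~\eqref{rel:two}. So this class
contains a word beginning in $F_1$ and a word beginning in $F_2$. By Lemma~\ref{lem:words},
the instance has a solution.

Conversely, given a solution, Lemma~\ref{lem:words} provides a tree $s_1 = T(w)$ which is
congruent to a tree with root in $F_1$ and to a tree with root in $F_2$. Then
$\langle a \rangle \equiv \langle e \rangle \equiv \langle b \rangle$ by~\eqref{rel:one}
and~\eqref{rel:two}.
\end{proof}

\subsubsection{The commutator}
We can now compute $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Put $K t := \Ev{\partial t}$ if $t$ is a degenerate critical tree, and $K t := 0$ otherwise.
Extend $K$ and $\partial'$ linearly. By Lemma~\ref{lem:critical},
\begin{equation} \label{equ:three_terms}
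    \Vp^\star(\Ev{t}) = \Ev{\partial t} + \Ev{\partial' t} - K t.
\end{equation}
Let $\varepsilon(t) := 1$ if $t = s \circ_{|s|} c(s_0, \gamma(\Leaf, \Leaf))$ with
$\gamma \in \{a, b\}$, and $\varepsilon(t) := 0$ otherwise. We claim that
\begin{equation} \label{equ:epsilon}
    (\partial' \Up - \Up \partial') \, t = \varepsilon(t) \, t.
\end{equation}
First let $t$ be critical, so that $\varepsilon(t) = 0$. For any letter $v$ and $i < |t|$,
the tree $t \circ_i v$ is critical and $\partial'(t \circ_i v) = \partial' t \circ_i v$. The
tree $t \circ_{|t|} v$ is not critical. So the left side of~\eqref{equ:epsilon} vanishes. Now
let $t$ be non-critical. Then $t \circ_i v$ is critical only if the new node is the node
$\beta$ of~\eqref{equ:critical}. This happens for exactly $\varepsilon(t)$ pairs $(i, v)$,
and then $\partial'(t \circ_i v) = t$. This proves the claim.

Combining Theorem~\ref{thm:free}, \eqref{equ:three_terms}, and~\eqref{equ:epsilon} gives
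\begin{equation} \label{equ:final}
    \Gamma(\Ev{t}) = (g + \varepsilon(t)) \, \Ev{t} - K \Up t + \Up K t.
\end{equation}
If the instance has no solution, then $K = 0$ by Lemma~\ref{lem:degenerate}, and $\Op$ is
diagonal dual.

Suppose that it has a solution. Choose $s_1$ of least degree such that
\[
    t' := c\big(\Leaf, b(a(s_1, \Leaf), \Leaf)\big)
\]
is degenerate. By Lemma~\ref{lem:degenerate}, $s_1$ exists and its root is labelled in
$\Alp$. Replace by a leaf some node of $s_1$ whose two children are leaves. This turns $t'$
into a critical tree $t$ such that $t'$ appears in $\Up t$. By minimality, $K t = 0$. The map
$K$ has nonnegative coefficients, so $\Ev{\partial t'}$ appears in $K \Up t$. Now
$\partial t' = c(\Leaf, a(s_1, \Leaf))$ is not critical, so $\Ev{\partial t'} \ne \Ev{t}$ by
Lemma~\ref{lem:critical}. By~\eqref{equ:final}, $\Gamma(\Ev{t})$ is not a multiple of
$\Ev{t}$.
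\end{proof}

For an instance without solution, $\Gamma$ has the two eigenvalues $g$ and $g+1$. So the
equivalence between diagonal duality and $g$-duality in Corollary~\ref{cor:binary} also fails
once cubic relations are allowed.

\section*{Perspectives and open questions}
Two points remain open, both about quadratic presentations with generators of arity greater
than two.

The first is the case left out by Theorem~\ref{thm:quadratic}: all letters have a common
arity $k \geq 3$, and some relation changes the window. Proposition~\ref{prop:degree_two}
and~\eqref{equ:shift} give necessary conditions there, but we have no classification.

The second is effectivity. Heredity is a condition on all elements of the operad, and we do
not know whether it is decidable. More generally, is diagonal duality decidable for all finite
quadratic presentations? A positive answer would place the threshold between degrees two and
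three in every arity, as it is for binary operads.

\end{document}
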